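\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathbf{1}}
\newcommand{\LL}{\mathrm{L}}
\DeclareMathOperator{\PSL}{PSL}

\title[A direct proof of non-inner amenability of $T$ and $V$]
{A direct proof of non-inner amenability of the Thompson groups $T$ and $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of the theorem of Haagerup and Olesen that the
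    Thompson groups $T$ and $V$ are not inner amenable.  It starts from the
    definitions and uses only the distance on the circle and one explicit
    element of~$T$ with its rotated copies.  The same argument gives an
    explicit bound for the failure of property~$\Gamma$, and it applies to
    all the Higman--Thompson groups $T_{n,r}$ and~$V_{n,r}$.
\end{abstract}

\maketitle

\section{Introduction}

The Thompson groups $F \subseteq T \subseteq V$, for which \cite{CFP96} is the
standard reference, behave differently with respect to the notion of inner
amenability introduced by Effros~\cite{Eff75}.  Jolissaint~\cite{Jol97} showed
that $F$ is inner amenable.  Answering a question of Chifan, Haagerup and
Olesen~\cite{HO17} showed that $T$ and~$V$ are not.  The purpose of this paper
is to give a simpler proof of the latter theorem.

We know of two earlier proofs.  Both rest on a result of
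Rosenblatt~\cite{Ros81}, which reduces the problem to finding a non-amenable
subgroup of~$T$ that meets the centralizer of each non-trivial element of~$V$
in an amenable group.  Haagerup and Olesen obtain such a subgroup, a copy of
$\PSL(2,\mathbb Z)$, from Thurston's piecewise projective model of~$T$.  They
then treat three kinds of elements, using centralizers in Fuchsian groups,
breakpoints and points of discontinuity, respectively.  Bashwinger and
Zaremsky~\cite{BZ22}, who also cover the Higman--Thompson groups $T_n$
and~$V_n$, construct a free subgroup by ping-pong and appeal to the
description of centralizers in~$V_n$ from~\cite{BBG13}.

The proof below needs no non-amenable subgroup, no information about
centralizers and no second model of~$T$, and it quotes no earlier result.  To
each $g \neq e$ in~$V$ we attach a finite subset~$P(g)$ of the circle.
Roughly speaking, it consists of the edges of the fixed point set of~$g$ if
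there are any, and otherwise of a point that $g$ moves the least, together
with its image.  A conjugation invariant mean would spread these points over
the circle with total weight~$1$.  We show that each of eight disjoint arcs
would receive weight at least~$\frac14$.

Some of the ingredients have precedents.  The concluding count is of the kind
that Murray and von Neumann~\cite{MvN43} and Effros~\cite{Eff75} used for free
groups.  Finite subsets of the circle which are carried along by conjugation
occur in~\cite{HO17}, as sets of breakpoints and of discontinuities.
Contracting maps with three affine pieces, similar to ours, are used
in~\cite{BZ22} to build the free subgroup.  The new step is the choice
of~$P(g)$, together with Proposition~\ref{prop:key}.

Sections~\ref{sec:contract} and~\ref{sec:non} contain the entire proof.
Section~\ref{sec:further} records some by-products, among them non-inner
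amenability of $T_{n,r}$ and~$V_{n,r}$ for all~$r$, which was left open
in~\cite{BZ22}.

Finally, we fix notation and define the groups.  We identify $[0,1)$ with the
circle $S^1 = \mathbb R/\mathbb Z$, and give it the arc length metric
\[
    d(x,y) = \min\{\, |x-y|,\ 1-|x-y| \,\}, \qquad x,y \in [0,1).
\]
A bijection of~$[0,1)$ is called \emph{piecewise affine} if $[0,1)$ can be cut
into finitely many intervals~$[a,b)$, called pieces, on each of which it has
the form $x \mapsto \alpha x+\beta$.  The group~$V$ consists of those for
which the endpoints of the pieces can be taken to be dyadic rationals, with
every~$\alpha$ an integer power of~$2$ and every~$\beta$ a dyadic rational.
The group~$T$ consists of the elements of~$V$ that are homeomorphisms
of~$S^1$, and $F$ is the stabilizer of~$0$ in~$T$.

\section{Contracting elements of \texorpdfstring{$T$}{T}}
\label{sec:contract}

In this section we write down the elements of~$T$ by which we shall conjugate.

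\begin{definition}
    Let $I \subseteq S^1$.  A homeomorphism~$s$ of~$S^1$ \emph{contracts
    into}~$I$ if each of the two maps $t = s$ and $t = s^{-1}$ sends
    $S^1 \setminus I$ into~$I$ and satisfies
    \[
        d(t(x),t(y)) < d(x,y)
        \qquad \text{for all distinct } x,y \in S^1 \setminus I.
    \]
\end{definition}

\begin{proposition}
    \label{prop:contract}
    For $0<\varepsilon<1$, the map
    \[
        s(x) =
        \begin{cases}
            \varepsilon + x/\varepsilon
                & x \in [0,\varepsilon-\varepsilon^2) \\
            x-\varepsilon+\varepsilon^2
                & x \in [\varepsilon-\varepsilon^2,\varepsilon) \\
            \varepsilon x
                & x \in [\varepsilon,1)
        \end{cases}
    \]
    contracts into~$[0,\varepsilon)$.  Moreover, for $k = 0,\dots,7$, there is
    an element $s_k \in T$ which contracts into
    $I_k = [\frac k8,\frac{k+1}8)$.
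\end{proposition}
\begin{proof}
    The images of the three pieces are $[\varepsilon,1)$, $[0,\varepsilon^2)$
    and $[\varepsilon^2,\varepsilon)$, in this order, so $s$ is a
    homeomorphism of~$S^1$.  On~$[\varepsilon,1)$ we have
    $s(x) = \varepsilon x$ and $s^{-1}(x) = \varepsilon(x-\varepsilon)$.  Both
    maps therefore send $[\varepsilon,1)$ into~$[0,\varepsilon)$, and for
    $t = s^{\pm1}$ and $\varepsilon \leq x<y<1$ we get
    \[
        d(t(x),t(y)) \leq \varepsilon(y-x) < \min\{y-x,\varepsilon\}
        \leq d(x,y).
    \]
    For the last statement, take $\varepsilon = \frac18$, so that $s \in T$,
    and let $s_k$ be the conjugate of~$s$ by the rotation through~$\frac k8$.
    This rotation is an isometry and belongs to~$T$.
\end{proof}

\section{Non-inner amenability of \texorpdfstring{$T$}{T} and
\texorpdfstring{$V$}{V}}
\label{sec:non}

Recall that a discrete group~$G$ is \emph{inner amenable} if there is a mean on
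$G \setminus \{e\}$, that is, a state on $\ell^\infty(G \setminus \{e\})$,
which is invariant under conjugation by the elements of~$G$.

Throughout this section, $G$ is a group of piecewise affine bijections
of~$[0,1)$.  For $g \in G \setminus \{e\}$ we set
\begin{align*}
    K(g) &= \overline{\{ (x,g(x)) : g(x) \neq x \}}
            \subseteq S^1 \times S^1, \\
    Z(g) &= \{ z \in S^1 : (z,z) \in K(g) \}.
\end{align*}
The set $K(g)$ is compact and non-empty.  If $s \in G$ is a homeomorphism
of~$S^1$, then $g$ moves~$x$ exactly when $sgs^{-1}$ moves~$s(x)$, and hence
\begin{equation}
    \label{eq:conj}
    K(sgs^{-1}) = (s \times s)(K(g))
    \qquad \text{and} \qquad
    Z(sgs^{-1}) = s(Z(g)).
\end{equation}

\begin{lemma}
    The set $Z(g)$ is finite.
\end{lemma}
\begin{proof}
    Suppose that $z \in Z(g)$ is an interior point of a piece of~$g$.  Then
    $g(z) = z$ by continuity, and $g$ moves points arbitrarily close to~$z$.
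    An affine map other than the identity fixes at most one point, so $z$ is
    the only point of~$Z(g)$ in the interior of this piece.
\end{proof}

We now define a finite non-empty set $P(g) \subseteq S^1$.  If
$Z(g) \neq \emptyset$, let $P(g) = Z(g)$.  If $Z(g) = \emptyset$, choose once
and for all a pair $(x,y) \in K(g)$ for which $d(x,y)$ is minimal, and let
$P(g) = \{x,y\}$; note that $x \neq y$.  For $I \subseteq S^1$, put
\[
    f_I(g) = \frac{|P(g) \cap I|}{|P(g)|}, \qquad g \in G \setminus \{e\}.
\]
The heart of the proof is the following inequality.

\begin{proposition}
    \label{prop:key}
    If $s \in G$ contracts into~$I$, then
    \[
        f_I(g) + f_I(sgs^{-1}) \geq \tfrac12
        \qquad \text{for all } g \in G \setminus \{e\}.
    \]
\end{proposition}
\begin{proof}
    Write $h = sgs^{-1}$.  Suppose first that $Z(g) \neq \emptyset$.  Then
    $P(h) = s(P(g))$ by~\eqref{eq:conj}.  Each $x \in P(g)$ satisfies
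    $x \in I$ or $s(x) \in I$, so $f_I(g)+f_I(h) \geq 1$.

    Suppose next that $Z(g) = \emptyset$, so that also $Z(h) = \emptyset$.
    Let $(x,y) \in K(g)$ and $(x',y') \in K(h)$ be the chosen pairs.  We need
    only show that one of these four points lies in~$I$.
    By~\eqref{eq:conj}, we have $(s(x),s(y)) \in K(h)$ and
    $(s^{-1}(x'),s^{-1}(y')) \in K(g)$.  If all four points were outside~$I$,
    then minimality and contraction, used alternately, would give
    \[
        d(x',y') \leq d(s(x),s(y)) < d(x,y)
        \leq d(s^{-1}(x'),s^{-1}(y')) < d(x',y'),
    \]
    which is absurd.
\end{proof}

\begin{corollary}
    \label{cor:criterion}
    Suppose that there are five pairwise disjoint subsets of~$S^1$ such that,
    for each of them, some element of~$G$ contracts into it.  Then $G$ is not
    inner amenable.
\end{corollary}
\begin{proof}
    Let $m$ be a conjugation invariant mean on $G \setminus \{e\}$.  Applying
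    $m$ to the inequality of Proposition~\ref{prop:key} gives
    $m(f_I) \geq \frac14$ for each of the five sets~$I$.  By disjointness, the
    five functions~$f_I$ have sum at most~$1$.  Hence $\frac54 \leq 1$, a
    contradiction.
\end{proof}

\begin{theorem}[Haagerup--Olesen]
    Neither $T$ nor $V$ is inner amenable.
\end{theorem}
\begin{proof}
    Both groups contain the elements $s_0,\dots,s_7$ of
    Proposition~\ref{prop:contract}, so Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{Property \texorpdfstring{$\Gamma$}{Gamma} and related groups}
\label{sec:further}

In this section we draw three further conclusions from
Proposition~\ref{prop:key}.

Let $\lambda$ be the left regular representation of a group~$G$, and let
$\LL G$ be the von Neumann algebra it generates.  For $x \in \LL G$, write
$\tau(x) = \langle x\delta_e \mid \delta_e \rangle$ and
$\|x\|_2 = \|x\delta_e\|$.  Property~$\Gamma$ asks for a net of unitaries of
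trace zero which asymptotically commutes in~$\|\cdot\|_2$ with every element
of~$\LL G$.  Its failure for $\LL T$ and~$\LL V$ is deduced in~\cite{HO17} from
a theorem of Effros.  Here it comes with a constant.

\begin{proposition}
    Let $G$ be a group with $T \subseteq G \subseteq V$.  Every $x \in \LL G$
    satisfies
    \[
        \| x-\tau(x)\I \|_2 \leq
        4 \max_{0 \leq k \leq 7} \| \lambda(s_k)x - x\lambda(s_k) \|_2 .
    \]
    In particular, $\LL G$ does not have property~$\Gamma$.
\end{proposition}
\begin{proof}
    We may assume that $\tau(x) = 0$ and $\|x\|_2 = 1$, so that
    $\xi = x\delta_e$ is a unit vector in $\ell^2(G \setminus \{e\})$.  Since
    $\sum_k f_{I_k} = 1$, there is a~$k$ such that $f = f_{I_k}$ satisfies
    $\|f^{1/2}\xi\|^2 \leq \frac18$.  The vector
    $\eta = \lambda(s_k)x\lambda(s_k)^*\delta_e$ is given by
    $\eta(s_kgs_k^{-1}) = \xi(g)$, so Proposition~\ref{prop:key} yields
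    \[
        \|f^{1/2}\eta\|^2
        = \sum_{g \neq e} f(s_kgs_k^{-1})\,|\xi(g)|^2
        \geq \frac12-\frac18 = \frac38 .
    \]
    As $0 \leq f \leq 1$, we conclude that
    \[
        \| \lambda(s_k)x - x\lambda(s_k) \|_2 = \|\eta-\xi\|
        \geq \|f^{1/2}\eta\| - \|f^{1/2}\xi\|
        \geq \frac{\sqrt3-1}{\sqrt8} > \frac14 . \qedhere
    \]
\end{proof}

Next we consider the groups studied by Stein~\cite{Ste92}.  Let $M \neq \{1\}$
be a multiplicative group of positive reals, let $A$ be an additive subgroup
of~$\mathbb R$ with $MA = A$, and let $0 < r \in A$.  Denote by $V(r,A,M)$ the
group of piecewise affine bijections of~$[0,r)$ whose pieces have endpoints
in~$A$ and which are given on each piece by $x \mapsto \alpha x+\beta$, with
$\alpha \in M$ and $\beta \in A$.  Denote by $T(r,A,M)$ the subgroup of
homeomorphisms of $\mathbb R/r\mathbb Z$.  For integers $n \geq 2$ and
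$r \geq 1$, the choice $A = \mathbb Z[\frac1n]$ and $M = n^{\mathbb Z}$ gives
the Higman--Thompson groups $V_{n,r}$ and~$T_{n,r}$.

\begin{proposition}
    The groups $T(r,A,M)$ and $V(r,A,M)$ are not inner amenable.
\end{proposition}
\begin{proof}
    Choose $\varepsilon \in M$ with $\varepsilon \leq \frac15$, and let $s$ be
    as in Proposition~\ref{prop:contract}.  Since $r\varepsilon$ and
    $r\varepsilon^2$ lie in~$A$, the group $T(r,A,M)$ contains
    $x \mapsto r\,s(x/r)$ and the rotation through~$r\varepsilon$.  After
    rescaling $[0,r)$ to~$[0,1)$, both groups thus contain elements
    contracting into $[k\varepsilon,(k+1)\varepsilon)$, for $k = 0,\dots,4$.
    Now apply Corollary~\ref{cor:criterion}.
\end{proof}

\begin{remark}
    Haagerup and Olesen observe that their proof covers every subgroup of~$V$
    containing their copy~$\Lambda$ of $\PSL(2,\mathbb Z)$.  This also follows
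    from Corollary~\ref{cor:criterion}.  The group~$\Lambda$ is generated by
    the rotation~$R$ through~$\frac12$ and the element~$C$ which maps
    $[0,\frac12)$, $[\frac12,\frac34)$ and $[\frac34,1)$ affinely onto
    $[\frac34,1)$, $[0,\frac12)$ and $[\frac12,\frac34)$, respectively.  The
    elements $CR$ and $C^{-1}R$ map $J = [\frac12,1)$ onto its two halves with
    slope~$\frac12$, and have slopes at least~$1$ outside~$J$.  Let $u$ be one
    of the eight products of three factors taken from $\{CR,C^{-1}R\}$.  Then
    $u$ has slope~$\frac18$ on~$J$ and slopes at least~$\frac14$ outside~$J$,
    and the eight intervals $I = u(J)$ are pairwise disjoint.  The involution
    $\sigma = uRu^{-1}$ exchanges $I$ with its complement, and has slopes at
    most~$\frac12$ on the complement.

    Let $x,y \notin I$ be distinct.  If a shortest arc from $x$ to~$y$
    misses~$I$, then $d(\sigma(x),\sigma(y)) \leq \frac12 d(x,y)$.  Otherwise
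    the arc contains~$I$, and
    $d(\sigma(x),\sigma(y)) < \frac1{16} \leq d(x,y)$, because $\sigma(x)$ and
    $\sigma(y)$ lie in the half open interval~$I$ of length~$\frac1{16}$.
    Thus $\sigma \in \Lambda$ contracts into~$I$, as required.
\end{remark}

\end{document}
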